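\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\e}{\epsilon}
\newcommand{\btree}{\mbox{$\beta(1,0)$-tree}}
\newcommand{\btrees}{\mbox{$\beta(1,0)$-trees}}
\newcommand{\pc}{\mbox{3-1-4-2}}
\newcommand{\pg}{\mbox{2-41-3}}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\lmax}{lmax}
\DeclareMathOperator{\lmin}{lmin}
\DeclareMathOperator{\rmax}{rmax}
\DeclareMathOperator{\rmin}{rmin}
\DeclareMathOperator{\ldr}{ldr}
\DeclareMathOperator{\lir}{lir}
\DeclareMathOperator{\slmax}{slmax}
\DeclareMathOperator{\prof}{prof}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\leaves}{leaves}
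\DeclareMathOperator{\rt}{root}
\DeclareMathOperator{\cort}{coroot}
\DeclareMathOperator{\lpath}{lpath}
\DeclareMathOperator{\rpath}{rpath}
\DeclareMathOperator{\lsub}{lsub}
\DeclareMathOperator{\bt}{beta}
\DeclareMathOperator{\piv}{piv}
\tikzset{tr/.style={level distance=6mm,sibling distance=7mm,font=\footnotesize},
 n/.style={circle,draw,inner sep=0pt,minimum size=4pt}}

\title[A complete set of statistics]{A complete set of statistics for\\
$\beta(1,0)$-trees and nonseparable permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Claesson, Kitaev and Steingr\'{\i}msson gave a bijection between \btrees\ and permutations avoiding \pc\ and \pg\ that translates seven statistics. We extend their theorem to a complete set of statistics. A simple contraction of trees corresponds to deleting the first letter of a permutation, and the seven statistics, together with the number of right-to-left minima, are translated on all suffixes at once. These data determine the permutation, and hence the bijection. In particular, the descent set and the positions of all four kinds of records can be read from the tree.

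We also carry all eight statistics over to two-stack sortable permutations. The bijection that does so preserves the four statistics in a conjecture of the same authors, recently proved by Wen and Yan, and it preserves a fifth.

Lastly, we show that no further statistic from the catalogue of Claesson and Kitaev can be preserved along with these five.
\end{abstract}

\maketitle

\section{Introduction}

A permutation is \emph{two-stack sortable} if it is sorted by two passes through a stack that is kept increasing from top to bottom. West~\cite{West} conjectured, and Zeilberger~\cite{Ze} proved, that there are $2(3n)!/((n+1)!(2n+1)!)$ such permutations of length $n$. Rooted nonseparable planar maps with $n+1$ edges have the same count, and bijections explaining this were found by Dulucq, Gire and Guibert~\cite{DGG} and by Goulden and West~\cite{GW}.

Two more families are counted by these numbers. The first encodes the maps~\cite{JS}. A \emph{\btree} is a rooted plane tree with positive integer labels in which
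\begin{enumerate}
\item every leaf is labeled $1$;
\item no internal node has a label exceeding the sum of the labels of its children;
\item at the root, the label equals that sum.
\end{enumerate}
The second family consists of the permutations avoiding \pc\ and \pg. They are the reverses of the nonseparable permutations of~\cite{DGW}, and we follow Claesson, Kitaev and Steingr\'{\i}msson~\cite{CKS} in calling them \emph{avoiders}. The main theorem of~\cite{CKS} is a bijection from trees to avoiders that matches the first seven columns of the array
$$
\begin{array}{llllllllll}
(&\sub,&\leaves,&\rt,&\lpath,&\rpath,&\lsub,&\bt,&\cort&)\\
(&\comp,&1+\asc,&\lmax,&\lmin,&\rmax,&\ldr,&\lir,&\rmin&)
\end{array}
$$
(definitions are given in Sections~\ref{prel} and~\ref{trees}).

Our main result (Theorem~\ref{main}) replaces these seven equalities by $8n$. We define an operation $\partial$ that contracts one edge of a tree. If $t$ corresponds to $a_1\dots a_n$, then for \emph{every} $p$ the first row evaluated at $\partial^{p-1}t$ equals the second row evaluated at $a_p\dots a_n$. The resulting set of statistics is complete: it distinguishes any two avoiders, so every other statistic is a function of it, and exactly one bijection translates it. The proof also matches letters with nodes. Descents become internal nodes, and the positions of the left-to-right and right-to-left maxima and minima all have direct descriptions in the tree (Lemma~\ref{dict} and Corollary~\ref{cor}).

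It was conjectured in~\cite{CKS} that $(\comp,\asc,\ldr,\rmax)$ has the same distribution on avoiders as on two-stack sortable permutations. Wen and Yan~\cite{WY} recently proved this, by a bijection that translates the four corresponding columns above. Theorem~\ref{two} translates all eight columns, and it adds a fifth statistic that is the same on both classes:
$$(\comp,\ \asc,\ \ldr,\ \rmax,\ \slmax).$$
Here $\slmax$ counts the letters before the second left-to-right maximum. Theorem~\ref{max} shows that this quintuple cannot be extended within the catalogue of 190 statistics of Claesson and Kitaev~\cite{CK}.

Several ingredients come from earlier work. The bijection in Theorem~\ref{main} is that of~\cite{CKS}, in a new description; what is new is what it translates. Bonichon, Bousquet-M\'elou and Fusy~\cite{BBF} translate the numbers of ascents and of all four kinds of records into statistics on maps, rather than trees. Lemma~\ref{det} is a form of the classical insertion rule for Baxter permutations~\cite{CGHK}. Attaching subtrees along a left path, as in Section~\ref{trees}, also occurs in~\cite{WY}, with different data. Lemma~\ref{fang} is a decomposition that goes back to Zeilberger~\cite{Ze}, in the form given by Fang~\cite{Fang}. The operations that follow it are in the spirit of~\cite{GW} and of the second decomposition of trees in~\cite{CKS}. We prove all that we use, except for Knuth's characterization of one-stack sortable permutations.

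\section{Preliminaries}\label{prel}

Words have distinct letters, and we identify a word with the permutation whose letters are in the same relative order. The empty word is $\e$. An occurrence of \pc\ is a subsequence $cadb$ with $a<b<c<d$. An occurrence of \pg\ is a subsequence $bdac$ with $a<b<c<d$ in which $d$ and $a$ are adjacent. Factors (contiguous subwords) of avoiders are avoiders. An \emph{interval} is a factor whose values are consecutive.

In $\sigma\oplus\tau$ the word $\sigma$ is followed by a copy of $\tau$ lying entirely above it; in $\sigma\ominus\tau$ the copy lies entirely below. A nonempty permutation is uniquely a $\oplus$-sum of \emph{indecomposable} ones, its \emph{components}, and $\comp$ counts them.

Let $\pi=a_1\dots a_n$. The letter $a_p$ is an \emph{ascent} if $a_p<a_{p+1}$ and a \emph{descent} if $a_p>a_{p+1}$; these are counted by $\asc$ and $\des$. The statistics $\lmax$, $\lmin$, $\rmax$ and $\rmin$ count left-to-right maxima, left-to-right minima, right-to-left maxima and right-to-left minima. The lengths of the longest decreasing prefix and of the longest increasing prefix are $\ldr$ and $\lir$. For $p\le\ldr\pi$, let $s_p$ be the length of the longest factor that starts with $a_p$ and has no larger letter. The \emph{profile} of $\pi$ is $\prof\pi=(s_1,\dots,s_{\ldr\pi})$, and $\slmax\pi=s_1$. (This is the meaning of $\slmax$ in~\cite{CK}; in~\cite{WY} the name denotes the statistic $\kappa$ of Section~\ref{tss}.) We write $\partial\pi=a_2\dots a_n$. Numerical statistics vanish on $\e$.

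A \emph{subtree} of a \btree\ is a child of the root together with its descendants, and $\sub$ counts the subtrees. The number of leaves is $\leaves$, and the label of the root is $\rt$. The \emph{left path} and the \emph{right path} join the root to the first and the last leaf; they have $\lpath$ and $\rpath$ edges. The number of nonroot nodes labeled $1$ on the left path is $\lsub$. We admit the one-node tree $\circ$, for which $\sub=\lpath=0$.

For $t\ne\circ$, let $x$ be the highest nonroot node labeled $1$ on the left path, and let $s$ be the sum of the labels of its children ($s=0$ if $x$ is a leaf). To get $\partial t$, remove $x$, let its children take its place, and add $s-1$ to the label of every node above $x$. We show in the next section that $\partial t$ is a \btree. Finally, $\bt(t)$ is the least $p$ such that the left path of $\partial^{p-1}t$ has a label $1$ at a node other than its leaf. This agrees with~\cite{CKS}, since until then $\partial$ just deletes the first leaf and lowers the labels above it by one.

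Here are a tree and its contractions. Below each is the avoider that will correspond to it.
$$
\begin{array}{ccccc}
\tikz[tr]\node[n,label=above:2]{} child{node[n,label=left:2]{}
 child{node[n,label=below:1]{}}
 child{node[n,label=right:1]{} child{node[n,label=below:1]{}}}
 child{node[n,label=below:1]{}}};
&
\tikz[tr]\node[n,label=above:1]{} child{node[n,label=left:1]{}
 child{node[n,label=left:1]{} child{node[n,label=below:1]{}}}
 child{node[n,label=below:1]{}}};
&
\tikz[tr]\node[n,label=above:2]{}
 child{node[n,label=left:1]{} child{node[n,label=below:1]{}}}
 child{node[n,label=below:1]{}};
&
\tikz[tr]\node[n,label=above:2]{}
 child{node[n,label=below:1]{}} child{node[n,label=below:1]{}};
&
\tikz[tr]\node[n,label=above:1]{} child{node[n,label=below:1]{}};
\\
t&\partial t&\partial^2t&\partial^3t&\partial^4t\\
25314&5314&314&14&4
\end{array}
$$

\section{The structure of \btrees}\label{trees}

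We first replace labels by pointers. Order the leaves from left to right, and give every node a list of leaves as follows. The list of a leaf consists of the leaf itself. For an internal node labeled $i$, concatenate the lists of its children and keep the first $i$ entries. The \emph{pivot} $\piv(x)$ of a nonroot node $x$ is the last entry of its list.

Let $P(x)$ be the set of nonroot nodes on the path from the root to $x$, including $x$. A leaf $\ell$ is \emph{left-free} if $\ell\le\piv(y)$ for all $y\in P(\ell)$, and \emph{right-free} if $\ell\ge\piv(y)$ for all $y\in P(\ell)$. Our eighth statistic, $\cort(t)$, is the number of right-free leaves.

\begin{lemma}\label{pivots}
Given a plane tree, choose for each nonroot node $x$ a leaf $\piv(x)$ weakly below it. These are the pivots of a \btree\ if and only if
\begin{equation}\label{P}
\piv(x)\le\piv(y)\quad\text{whenever $y$ is on the path from $x$ to $\piv(x)$.}
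\end{equation}
The labels are then uniquely determined, and $\rt$ is the number of left-free leaves.
\end{lemma}

\begin{proof}
Lists are increasing, so the truncation at a nonroot node $x$ keeps exactly the entries that are at most $\piv(x)$. By induction from the leaves, a leaf $\ell$ below $x$ is therefore in the list of $x$ if and only if $\ell\le\piv(y)$ for every nonroot $y$ on the path from $x$ to $\ell$. Choosing a label for an internal nonroot node amounts to choosing an entry of the concatenated list of its children, and these entries are the leaves that~\eqref{P} allows as its pivot. Nothing is truncated at the root, so its list consists of the left-free leaves.
\end{proof}

Number the nonroot nodes $x_1,\dots,x_n$ by their pivots from left to right, and from top to bottom among nodes with the same pivot. We call this the \emph{pivot order}. Each leaf comes last among the nodes having it as pivot. The nodes whose pivot is the first leaf are the nonroot nodes labeled $1$ on the left path. Hence $x_1$ is the node removed by $\partial$.

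Remove $x_1$, let its children take its place, and keep all other pivots. If $x_1$ is a leaf, then it is the pivot of no other node, so no nonroot node loses its pivot or becomes a leaf. Condition~\eqref{P} persists, so we get a \btree. The nonroot nodes above $x_1$ have their pivots to the right of all leaves below $x_1$. Thus, in every list above $x_1$, the one entry contributed by $x_1$ is replaced by the $s$ entries in the lists of its children. The new tree is therefore $\partial t$. It follows that $\partial^{p-1}t$ has the nonroot nodes $x_p,\dots,x_n$, with the same pivots and the same pivot order as in $t$.

We now decompose trees. Let $u$ and $v$ be \btrees, let $k=\sub u$, and let $g$ be a sequence of integers with
\begin{equation}\label{gtree}
0\le g_1\le\dots\le g_k\le\lpath v.
\end{equation}
Form $v^+$ by putting a new root above the root $z$ of $v$, and let the pivot of $z$ be the first leaf of $v$ (which is $z$ itself if $v=\circ$). The internal nodes on the left path of $v^+$ have depths $0,\dots,\lpath v$. For each $r$, attach the $r$th subtree of $u$ to the one at depth $g_r$, on the left of the path. Subtrees attached to the same node keep their order, and all nodes keep their pivots. Call the result $[u,v,g]$.

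\begin{lemma}\label{treedec}
Each $[u,v,g]$ is a \btree, and each \btree\ $t\ne\circ$ arises in this way exactly once. Its pivot order lists the nonroot nodes of $u$, then $z$, then the nonroot nodes of $v$, with $u$ and $v$ each in its own pivot order. Moreover,
\begin{equation}\label{rectree}
\sub t=1+\#\{r:g_r=0\},\qquad
\lpath t=\begin{cases}1+\lpath v&\text{if }u=\circ,\\ g_1+\lpath u&\text{otherwise.}\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The tree $v^+$ satisfies~\eqref{P}, and attaching subtrees changes no path from a node to its pivot. So $[u,v,g]$ satisfies~\eqref{P}. As $g$ is weakly increasing, the leaves of $u$ keep their order and precede those of $v^+$. This gives the pivot order, and~\eqref{rectree} is read off from the construction.

Conversely, given $t$, the node $z$ must be the last child of the root. The subtrees of $u$ must be those hanging on the left of the path from the root to $\piv(z)$, and $g$ must record their depths. By~\eqref{P}, no node on this path has its pivot in one of them. Detaching them therefore leaves a tree of the form $v^+$, and both $u$ and $v$ satisfy~\eqref{P}.
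\end{proof}

\section{The structure of avoiders}

Let $\sigma$ and $\tau$ be avoiders, let $k=\comp\sigma$ and $n=|\sigma|+|\tau|+1$, and suppose that
\begin{equation}\label{gperm}
0\le g_1\le\dots\le g_k\le\lmin\tau.
\end{equation}
Let $m_0<m_1<\dots<m_{\lmin\tau}=n$ be the left-to-right minima of $n\tau$. We define $[\sigma,\tau,g]$ to be the permutation $\sigma n\tau$ in which the $r$th component of $\sigma$ lies below $m_{g_r}$ and above all smaller letters of $\tau$. For instance, $[1,213,(1)]=25314$.

\begin{lemma}\label{permdec}
Each $[\sigma,\tau,g]$ is an avoider, and each nonempty avoider $\pi$ arises in this way exactly once. Moreover,
\begin{equation}\label{recperm}
\comp\pi=1+\#\{r:g_r=0\},\qquad
\lmin\pi=\begin{cases}1+\lmin\tau&\text{if }\sigma=\e,\\ g_1+\lmin\sigma&\text{otherwise.}\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Let $\pi=\sigma n\tau$ be a permutation of length $n$ in which $\sigma$ and $\tau$ are avoiders. For a letter $b$ of $\sigma$, let $b^+$ be the least letter of $n\tau$ above $b$. We claim that $\pi$ is an avoider if and only if
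\begin{itemize}
\item[(i)] every $b^+$ is a left-to-right minimum of $n\tau$, and
\item[(ii)] no letter of $\tau$ lies in value between the two letters of an inversion of $\sigma$.
\end{itemize}
Condition (ii) says that $b\mapsto b^+$ is constant on each component of $\sigma$, so the claim gives the first assertion.

If (ii) fails, then the inversion, the letter $n$ and the letter of $\tau$ form \pc. Suppose that (i) fails at $b$. Then the first letter $a$ of $\tau$ below $b$ precedes $b^+$, and the left neighbor $d$ of $a$ exceeds $b^+$. So $b\,d\,a\,b^+$ is an occurrence of \pg.

Now assume (i) and (ii). Neither pattern begins or ends with its largest letter, so $\sigma n$ and $n\tau$ are avoiders. An occurrence in $\pi$ must thus begin in $\sigma$ and end in $\tau$.

If $cadb$ is an occurrence of \pc, then $a$ is in $\tau$, by (ii). By (i), the letter $c^+$ precedes $a$. Hence $c^+\neq d$, so $c^+<d$, and $c^+adb$ is an occurrence in $n\tau$. If $bdac$ is an occurrence of \pg, then again $a$ is in $\tau$, since otherwise $d$, $a$ and $c$ violate (ii). By (i), the letter $b^+$ precedes $a$. Hence $b^+<c<d$, and $b^+dac$ is an occurrence in $n\tau$. Both cases are impossible, which proves the claim.

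The components of $\sigma$ with $g_r=0$ are components of $\pi$. What remains is indecomposable, since it is a single letter or has its largest letter before its smallest. If $\sigma\ne\e$, the left-to-right minima of $\pi$ are those of $\sigma$ together with $m_0,\dots,m_{g_1-1}$. This gives~\eqref{recperm}.
\end{proof}

For Section~\ref{theta} we need a decomposition at the right end as well. Let $u$ and $v$ be avoiders with $1\le i\le\rmax u$. Form $\alpha_i(u,v)$ by appending to $u$ an interval with pattern $v\ominus1$, placed in value immediately above the $i$th largest right-to-left maximum of $u$.

\begin{lemma}\label{right}
The indecomposable avoiders are the following, each listed exactly once. Here $u$ is an indecomposable avoider and $v$ is an avoider.
$$
\begin{array}{ll}
(0)\ \ 1;&(2)\ \ (u\oplus v)\ominus1,\text{ with }v\ne\e;\\
(1)\ \ u\ominus1;\qquad&(3)\ \ \alpha_i(u,v),\text{ with }2\le i\le\rmax u.
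\end{array}
$$
\end{lemma}

\begin{proof}
We first show that every nonempty avoider is, in exactly one way, either of the form $v\oplus1$ or the result of inserting an interval $v\oplus 1$ of new largest letters immediately before a left-to-right maximum of an avoider $u$. We also show that all such permutations are avoiders.

Let $\pi=[\sigma,\tau,g]$. If $\tau=\e$, then $\pi=\sigma\oplus1$. Otherwise the components of $\sigma$ with $g_r=\lmin\tau$ form, together with $n$, an interval $v\oplus1$. Deleting it leaves a word $u=\sigma_0\tau$ in which the first letter $y$ of $\tau$ is a left-to-right maximum. The deletion creates no adjacent descent, so $u$ is an avoider.

Conversely, take such an avoider $u=\sigma_0\tau$. An occurrence of either pattern in $\sigma_0n\tau$ must use $n$. For \pg\ this needs a letter of $\sigma_0$ above $y$, and there is none. For \pc\ we could replace $n$ by $y$ and get an occurrence in $u$. So $\sigma_0n\tau$ is an avoider, and all its $g_r$ are less than $\lmin\tau$. Adding the components of $v$ with $g_r=\lmin\tau$ reverses the deletion, as required.

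Next, avoiders are closed under a quarter turn of the permutation diagram. Indeed, both $3142$ and $2413$ are fixed by the turn. Moreover, a permutation contains \pg\ exactly when it has a subsequence $bdac$ with $a<b<c<d$ such that no letter between $d$ and $a$ has a value between $b$ and $c$. (Given such a subsequence, some adjacent pair between $d$ and $a$ inclusive drops from above $c$ to below $b$.) This condition is invariant under the turn.

Turning clockwise, we find that the nonempty avoiders are the permutations $v\ominus1$ and $\alpha_i(u,v)$, each obtained once. Those of the form $v\ominus1$ are indecomposable, and they give (0), (1) and (2). The permutation $\alpha_1(u,v)=u\oplus(v\ominus1)$ is decomposable. For $i\ge2$, the appended interval joins the last component of $u$, which gives (3).
\end{proof}

\section{The bijection between trees and avoiders}

Define
\begin{equation}\label{deff}
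f(\circ)=\e,\qquad f([u,v,g])=[f(u),f(v),g].
\end{equation}
Assume that, for all sizes below $n$, this is a bijection sending $(\sub,\lpath)$ to $(\comp,\lmin)$. Then~\eqref{gtree} and~\eqref{gperm} allow the same sequences $g$. By Lemmas~\ref{treedec} and~\ref{permdec}, $f$ is a bijection from trees with $n$ edges onto avoiders of length $n$. By~\eqref{rectree} and~\eqref{recperm}, it again sends $(\sub,\lpath)$ to $(\comp,\lmin)$. So this holds for all $n$.

\begin{remark*}
One can check that $f$ is the bijection of~\cite{CKS}: the map called $\psi$ there adds one to every $g_r$. We shall not use this.
\end{remark*}

\section{Statistics on trees and avoiders}

Throughout this section, $t$ has the nonroot nodes $x_1,\dots,x_n$ in pivot order, and $f(t)=a_1\dots a_n$.

\begin{lemma}\label{dict}
For $1\le q\le p\le n$ the following hold.
\begin{itemize}
\item[(a)] The letters $a_q$ and $a_p$ are in the same component if and only if $x_q$ and $x_p$ are in the same subtree.
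\item[(b)] The letter $a_p$ is a descent if and only if $x_p$ is internal.
\item[(c)] The letter $a_p$ is a left-to-right maximum if and only if $\piv(x_p)$ is left-free and $x_p$ is the highest node with that pivot.
\item[(d)] The letter $a_p$ is a right-to-left minimum if and only if $x_p$ is a right-free leaf.
\item[(e)] The letter $a_q$ is the largest in $a_q\dots a_p$ if and only if $x_q\in P(x_p)$. In particular, $a_q$ is a right-to-left maximum if and only if $x_q$ is on the right path.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $n$. Write $t=[u,v,g]$ and $f(t)=\sigma n\tau$. By Lemma~\ref{treedec}, the nonroot nodes of $u$, the node $z$ and the nonroot nodes of $v$ occupy the positions of $\sigma$, $n$ and $\tau$, respectively. By induction, the $r$th subtree of $u$ occupies the positions of the $r$th component of $\sigma$.

(a) On both sides the pieces with $g_r=0$ stay separate, and everything else forms one piece.

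(b) The letter $n$ is a descent exactly when $v\neq\circ$, that is, when $z$ is internal. No other letter or node changes its status.

(c) The new ancestors of a leaf of $u$ have their pivots to its right. So it is left-free in $t$ exactly when it is left-free in $u$. Among the leaves of $v^+$ only $\piv(z)$ is left-free, and $z$ is the highest node with that pivot. Correspondingly, the left-to-right maxima of $f(t)$ are those of $\sigma$ together with $n$.

(d) A leaf in the $r$th subtree of $u$ is right-free in $t$ exactly when it is right-free in $u$ and $g_r=0$. The same rule decides which letters of $\sigma$ are right-to-left minima. If $v\neq\circ$, its leaves keep their status, since $\piv(z)$ is the first of them; so do the letters of $\tau$. Finally, $z$ is a right-free leaf exactly when $v=\circ$, which is when $n$ is a right-to-left minimum.

(e) If $q$ and $p$ are both in $\sigma$ or both in $\tau$, use induction. If $a_q=n$, both conditions hold. If $q$ is in $\sigma$ and $p$ is not, both fail. For the last statement take $p=n$; the node $x_n$ is the last leaf.
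\end{proof}

\begin{lemma}\label{commute}
If $t\ne\circ$, then $f(\partial t)=\partial f(t)$.
\end{lemma}

\begin{proof}
Let $t=[u,v,g]$, $\sigma=f(u)$ and $\tau=f(v)$. If $u=\circ$, then $x_1=z$, so $\partial t=v$ and $\partial f(t)=\tau$.

Otherwise $x_1$ is the first node of $u$ in pivot order. Removing it replaces the first subtree of $u$ by some number $h\ge0$ of subtrees, and in $t$ these all hang at depth $g_1$. Hence $\partial t=[\partial u,v,g']$, where $g'$ is $g$ with its first entry replaced by $h$ copies of that entry. By induction $f(\partial u)=\partial\sigma$, so $\comp\partial\sigma=\sub\partial u$. Thus deleting the first letter of $\sigma$ replaces its first component by $h$ components, and these all lie in the same gap between letters of $n\tau$. Therefore $\partial f(t)=[\partial\sigma,\tau,g']=f(\partial t)$.
\end{proof}

\begin{lemma}\label{det}
An avoider $\pi$ of length at least $2$ is determined by $\partial\pi$, $\lmax\pi$ and $\lmin\pi$.
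\end{lemma}

\begin{proof}
Suppose that $aw$ and $a'w$ are different avoiders with the same $\lmax$ and $\lmin$, where $a<a'$ are real numbers. Some letter $y$ of $w$ lies between $a$ and $a'$. No left-to-right minimum or maximum of $w$ does, since $\lmin$ and $\lmax$ agree. In particular, the first letter $w_1$ does not.

If $w_1>a'$, let $b$ be the first letter of $w$ below $a'$, and let $d$ be its left neighbor. Then $b$ is a left-to-right minimum of $w$, so $b<a$, and $a\,d\,b\,y$ is an occurrence of \pg. If $w_1<a$, let $d$ be the first letter of $w$ above $a$. It is a left-to-right maximum of $w$, so $d>a'$, and $a'w_1d\,y$ is an occurrence of \pc. Both cases are impossible.
\end{proof}

\begin{theorem}\label{main}
Let $f$ be the bijection~\eqref{deff} from \btrees\ with $n$ edges onto avoiders of length $n$, and let $f(t)=a_1\dots a_n$. For every $p$ with $1\le p\le n$, the first tuple below, evaluated at $\partial^{p-1}t$, equals the second, evaluated at $a_p\dots a_n$.
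$$
\begin{array}{llllllllll}
(&\sub,&\leaves,&\rt,&\lpath,&\rpath,&\lsub,&\bt,&\cort&)\\
(&\comp,&1+\asc,&\lmax,&\lmin,&\rmax,&\ldr,&\lir,&\rmin&)
\end{array}
$$
These statistics are complete: the $n$ values of $(\lmax,\lmin)$ already determine the avoider. In particular, $f$ is the only map from trees to avoiders with this property.
\end{theorem}

\begin{proof}
By Lemma~\ref{commute} it suffices to treat $p=1$. The columns $\sub$ and $\lpath$ were established with~\eqref{deff}. The columns $\leaves$, $\rt$, $\cort$ and $\rpath$ follow from parts (b), (c), (d) and (e) of Lemma~\ref{dict}, with Lemma~\ref{pivots} used for $\rt$.

The first leaf is $x_d$, where $d=\lsub t$, and $x_1,\dots,x_{d-1}$ are internal. So $\ldr f(t)=d$, by (b).

The left path of $\partial^{q-1}t$ has a label $1$ above its leaf exactly when $x_q$ is internal or $q=n$. (If the root has label $1$, then $x_q$ is its only child.) By (b), the least such $q$ is $\lir f(t)$.

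Completeness follows by applying Lemma~\ref{det} to the suffixes in order of increasing length.
\end{proof}

Lemma~\ref{dict} locates the descents and three kinds of records. The next result locates the fourth kind. It also translates the depth of every leaf, of which $\lpath$ and $\rpath$ are the two extreme cases.

\begin{corollary}\label{cor}
Let $\mu_p$ be the number of $q\ge p$ with $x_q\in P(\piv(x_p))$. Then $a_p$ is a left-to-right minimum if and only if $\mu_q>\mu_p$ for all $q<p$. If $x_p$ is a leaf, its depth is
$$\rmax(a_1\dots a_p)+\lmin(a_p\dots a_n)-1.$$
\end{corollary}

\begin{proof}
The first leaf of $\partial^{p-1}t$ is $\piv(x_p)$, so $\mu_p=\lpath\partial^{p-1}t=\lmin(a_p\dots a_n)$. Together with Lemma~\ref{dict}(e), this gives the depth formula.

Suppose that $a_p$ is a left-to-right minimum and $q<p$. The left-to-right minima of $a_q\dots a_n$ then include $a_q$ and all those of $a_p\dots a_n$, so $\mu_q>\mu_p$. If $a_p$ is not one, take the largest $q<p$ with $a_q<a_p$. Every left-to-right minimum of $a_q\dots a_n$ after the first is a left-to-right minimum of $a_p\dots a_n$ after the first, so $\mu_q\le\mu_p$.
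\end{proof}

\section{The structure of two-stack sortable permutations}\label{tss}

The stack-sorting map is given by $S(\e)=\e$ and $S(\sigma n\tau)=S(\sigma)S(\tau)n$, where $n$ is the largest letter. By Knuth~\cite[Section~2.2.1]{Kn}, $S(w)$ is increasing exactly when $w$ avoids 2-3-1. So $\pi$ belongs to the set $\T$ of two-stack sortable permutations exactly when $S(\pi)$ avoids 2-3-1. Since $S(\sigma\oplus\tau)=S(\sigma)\oplus S(\tau)$, a sum is in $\T$ exactly when its summands are. Put $\kappa(\pi)=\comp S(\pi)$.

Let $\sigma,\tau\in\T$ and $0\le j\le\kappa(\tau)$, with $j=0$ if $\sigma=\e$. We define $\langle\sigma,\tau,j\rangle$ to be the following permutation $\sigma n\tau$. The largest letter of $\sigma$ lies above the first $j$ components of $S(\tau)$ and below the others. The remaining letters of $\sigma$ lie below all of $\tau$.

\begin{lemma}[\cite{Ze,Fang}]\label{fang}
The nonempty members of $\T$ are the permutations $\pi=\langle\sigma,\tau,j\rangle$, each obtained once. Moreover,
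$$\kappa(\pi)=\kappa(\sigma)+\kappa(\tau)-j+1,\qquad
\comp\pi=\begin{cases}\comp\sigma+1&\text{if }j=0,\\ \comp\sigma&\text{if }j>0.\end{cases}$$
\end{lemma}

\begin{proof}
The case $\sigma=\e$ is clear. Otherwise $S(\sigma)$ ends with its largest letter $m$. Suppose that $S(\sigma)S(\tau)n$ avoids 2-3-1. Then no other letter of $\sigma$ exceeds a letter of $\tau$, and the letters of $S(\tau)$ below $m$ form a prefix. That prefix is a union of components. Conversely, these two conditions exclude every occurrence of 2-3-1 that meets both $\sigma$ and $\tau$.

In $S(\pi)$, the letter $m$ merges with $j$ components of $S(\tau)$, which gives $\kappa(\pi)$. In $\pi$, the factor $n\tau$ is a new component if $j=0$, and it joins the last component of $\sigma$ otherwise.
\end{proof}

For $u,v\in\T$ and $1\le i\le\rmax u$, define $D(u)$ and $A_i(u,v)$ by
\begin{align*}
D(\e)&=1,& D(\langle\sigma,\tau,j\rangle)&=\langle\sigma,D(\tau),j\rangle,\\
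A_1(u,v)&=\langle u,v,\kappa(v)\rangle,&
A_i(\langle\sigma,\tau,j\rangle,v)&=\langle\sigma,A_{i-1}(\tau,v),j\rangle\quad(i\ge2).
\end{align*}
By induction and Lemma~\ref{fang}, these are well defined and
\begin{equation}\label{kappa}
\kappa(D(u))=\kappa(A_i(u,v))=\kappa(u)+1.
\end{equation}

\begin{lemma}\label{tdec}
Each nonempty member of $\T$ is $D(u)$ or $A_i(u,v)$ in exactly one way. The indecomposable members are the following, where $u\in\T$ is indecomposable and $v\in\T$.
$$
\begin{array}{ll}
(0)\ \ 1;&(2)\ \ A_1(u,v),\text{ with }v\ne\e;\\
(1)\ \ D(u);\qquad&(3)\ \ A_i(u,v),\text{ with }2\le i\le\rmax u.
\end{array}
$$
\end{lemma}

\begin{proof}
Let $\pi=\langle\sigma,\tau,j\rangle$. By~\eqref{kappa}, the two rules on the left above produce triples with $j=\kappa(\tau)$, and the two on the right produce triples with $j<\kappa(\tau)$.

If $j=\kappa(\tau)$, then $\pi=A_1(\sigma,\tau)$ when $\sigma\neq\e$, and $\pi=D(\e)$ when $\sigma=\e$. If $j<\kappa(\tau)$, then by induction $\tau$ is uniquely $D(\tau')$ or $A_i(\tau',v)$. Here $\kappa(\tau')=\kappa(\tau)-1\ge j$, so $u=\langle\sigma,\tau',j\rangle$ exists. Then $\pi$ is uniquely $D(u)$ or $A_{i+1}(u,v)$.

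By Lemma~\ref{fang}, the operations preserve $\comp u$ for $u\ne\e$, except that $A_1(u,\e)=u\oplus1$. This gives the list.
\end{proof}

We attach two plane forests to each $\pi\in\T$. Both have the letters of $\pi$ as nodes, and in both the preorder is the order of the letters in $\pi$. In $F_1(\pi)$, the parent of a letter is the nearest larger letter to its left. Thus the roots are the left-to-right maxima, the nodes with children are the descents, and the rightmost branch consists of the right-to-left maxima. The profile lists the numbers of descendants of the nodes on the leftmost branch, each node counting itself.

For the second forest, define a sequence of integers by $J(\e)=\e$ and $J(\langle\sigma,\tau,j\rangle)=J(\sigma)\,j\,J(\tau)$. In $F_2(\pi)$, the number of children of the $p$th letter is the $p$th entry of $J(\pi)$.

\begin{lemma}\label{forests}
The forest $F_2(\pi)$ exists and has $\kappa(\pi)$ trees, and every left-to-right maximum is one of its roots. The forests of $u\oplus v$ are those of $u$ followed by those of $v$. For $u\ne\e$ the following hold.
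\begin{itemize}
\item[(a)] The forests of $D(u)$ are those of $u$ with a new last node. In $F_1$ it is a child of the previous node, and in $F_2$ it is a root.
\item[(b)] The forests of $A_i(u,v)$ consist of those of $u$, a new node $y$, and those of $v$, whose roots become the children of $y$. In $F_2$ the node $y$ is a root. In $F_1$ it is a root if $i=1$, and otherwise it is the last child of the $(i-1)$st node on the rightmost branch of $F_1(u)$.
\end{itemize}
\end{lemma}

\begin{proof}
The forest $F_1(\sigma n\tau)$ is $F_1(\sigma)$ followed by a tree whose root $n$ has the roots of $F_1(\tau)$ as children. Induction on the definitions of $D$ and $A_i$ now gives the statements about $F_1$, as well as
$$J(D(u))=J(u)\,0,\qquad J(A_i(u,v))=J(u)\,\kappa(v)\,J(v).$$
By~\eqref{kappa}, Lemma~\ref{tdec} and induction, $J(\pi)$ therefore encodes a forest with $\kappa(\pi)$ trees, and this forest behaves as stated. Each new root of $F_1$ is a root of $F_2$. For sums, use $u\oplus\langle\sigma,\tau,j\rangle=\langle u\oplus\sigma,\tau,j\rangle$ and induction.
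\end{proof}

\section{The bijection between avoiders and two-stack sortable permutations}\label{theta}

We need four statistics on $\T$. A root of $F_2$ is \emph{marked} if it is a left-to-right maximum or its left neighbor is larger than it. A leaf of $F_2$ is a \emph{stop} if it is a descent or is the last child of its parent in $F_2$. Let
\begin{itemize}
\item $\lmax^*$ count the leaves of $F_2$ that are joined to a left-to-right maximum by a (possibly empty) path of edges common to $F_1$ and $F_2$;
\item $\lmin^*$ count the marked roots in the first component;
\item $\rmin^*$ count the roots of $F_2$ with no later marked root in their component;
\item $\lir^*$ count the leaves of $F_2$ up to and including the first stop, or all leaves if there is no stop.
\end{itemize}
Comparing Lemmas~\ref{right} and~\ref{tdec} suggests the following map $\Theta$. It fixes $\e$ and $1$, it acts on each component separately, and for indecomposable $u$ it satisfies
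\begin{align*}
\Theta(u\ominus1)&=D(\Theta u),\\
\Theta((u\oplus v)\ominus1)&=A_1(\Theta u,\Theta v)&&(v\ne\e),\\
\Theta(\alpha_i(u,v))&=A_i(\Theta u,\Theta v)&&(i\ge2).
\end{align*}
For instance, $25314=\alpha_2(2431,\e)$ and $2431=(1\oplus21)\ominus1$. Hence $\Theta(2431)=3421$ and $\Theta(25314)=35214$.

\begin{theorem}\label{two}
The map $\Theta$ is a bijection from avoiders of length $n$ onto two-stack sortable permutations of length $n$. It preserves the length and the profile of every component, and it sends the first tuple below to the second.
$$
\begin{array}{lllllllllll}
(&\comp,&\asc,&\ldr,&\rmax,&\slmax,&\lmax,&\lmin,&\lir,&\rmin&)\\
(&\comp,&\asc,&\ldr,&\rmax,&\slmax,&\lmax^*,&\lmin^*,&\lir^*,&\rmin^*&)
\end{array}
$$
Consequently, $\Theta\circ f$ translates all eight tree statistics of Theorem~\ref{main} into statistics on two-stack sortable permutations.
\end{theorem}

\begin{proof}
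We use induction on $n$. As $\rmax$ is preserved for smaller lengths, Lemmas~\ref{right} and~\ref{tdec} show that $\Theta$ is a well-defined bijection that preserves lengths of components. On the permutation $1$, corresponding statistics agree. It remains to show that they obey the same recursions.

We begin with avoiders. For a sum $u\oplus v$ with $u$ indecomposable and $v\ne\e$, the statistics $1+\asc$, $\lmax$ and $\rmin$ are additive. The values of $\lmin$ and $\prof$ are those of $u$, and $\rmax$ is that of $v$. Also, $\lir(u\oplus v)$ is $1+\lir v$ if $u=1$, and $\lir u$ otherwise. For the three forms in Lemma~\ref{right}, the definitions give
$$
\begin{array}{l|lll}
&(1)&(2)&(3)\\ \hline
\asc&\asc u&\asc u+\asc v+1\quad&\asc u+\asc v+1\\
\rmax&\rmax u+1\quad&\rmax v+1&\rmax v+i\\
\lmax&\lmax u&\lmax u+\lmax v&\lmax u\\
\lmin&\lmin u+1&\lmin u+1&\lmin u\\
\rmin&1&1&\rmin u+1\\
\lir&\lir u&\lir(u\oplus v)&\lir u
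\end{array}
$$
For the profile $(s_p)$ of $u$, let $e$ be the number of $p$ with $p+s_p-1=|u|$. The corresponding letters are the first $e$ letters of $u$, and they are its $e$ largest right-to-left maxima. In case (1), the first $e$ entries grow by one, and an entry $1$ is appended if $\ldr u=|u|$. In case (2), the profile is unchanged. In case (3), the first $\min(e,i-1)$ entries grow by $|v|+1$.

Now consider $\T$, with the forms of Lemma~\ref{tdec}. By Lemma~\ref{forests}, the forest $F_1$ gives exactly the same rules for $\asc$, $\rmax$ and $\prof$, and hence for $\ldr$ and $\slmax$. The rules for $\lmax^*$, $\lmin^*$ and $\rmin^*$ on sums are immediate.

In each of the three cases, $F_2$ gains one root and the old roots keep their status. The new root is marked in cases (1) and (2). In case (3) it is not, since it is neither a root nor a first child in $F_1$. This gives the rows for $\lmin^*$ and $\rmin^*$.

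In cases (1) and (3), the new tree of $F_2$ contains no left-to-right maximum, so $\lmax^*$ is unchanged. In case (2), its root $y$ is a left-to-right maximum and not a leaf. The common edges in that tree are those of $v$, together with the edges from $y$ to the left-to-right maxima of $v$. So $\lmax^*$ grows by $\lmax^*v$.

Finally, consider $\lir^*$. A permutation without a stop has no edges in $F_2$ and no descents, so it is increasing. An indecomposable $u\ne1$ therefore has a stop. Its first stop remains the first stop in $D(u)$, $A_i(u,v)$ and $u\oplus v$, so $\lir^*$ is unchanged. If $u=1$, case (3) does not occur, and $\lir^*D(1)=\lir^*21=1$. In $1\oplus v$ and $A_1(1,v)$ with $v\neq\e$, the first letter is a leaf of $F_2$ and not a stop. In $A_1(1,v)$ the node $y$ is not a leaf, and only the last letter of $v$ can become a new stop. In both permutations, then, $\lir^*=1+\lir^*v$. These are the rules for $\lir$.
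\end{proof}

\section{Statistics that cannot be added}

The four starred statistics are less simple than their partners, and one may ask whether more of the familiar statistics can be preserved as they stand. The catalogue of Claesson and Kitaev~\cite{CK} is generated by 23 statistics under reverse ($\mathsf r$), complement ($\mathsf c$), inverse ($\mathsf i$) and subtraction from $n$ or $n+1$. Up to these operations, the generators are $\asc$, $\comp$, $\ldr$, $\lmax$, $\slmax$ and the following seven:
\begin{itemize}
\item the numbers of excedances, cycles, fixed points and peaks;
\item the length of a longest increasing subsequence;
\item $\operatorname{head}$, the first letter;
\item $\operatorname{rank}$, the largest $k$ such that the first $k$ letters all exceed $k$.
\end{itemize}
Let $\A_n$ and $\T_n$ be the sets of avoiders and of two-stack sortable permutations of length $n$.

\begin{theorem}\label{max}
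Let $\operatorname{st}$ be in the catalogue. The pair $(\asc,\operatorname{st})$ has the same distribution on $\A_n$ and $\T_n$ for all $n$ if and only if, up to subtraction from $n$ or $n+1$, the statistic $\operatorname{st}$ is one of $\comp$, $\asc$, $\des$, $\ldr$, $\rmax$ and $\slmax$.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorem~\ref{two}. For necessity, note that $\T_4$ omits only $2341$ and $3241$, while $\A_4$ omits only $2413$ and $3142$. Comparing ascents, we need $\operatorname{st}(2341)=\operatorname{st}(2413)$ and $\operatorname{st}(3241)=\operatorname{st}(3142)$. Under the eight symmetries these two pairs become
$$
\begin{array}{r|cc@{\qquad}r|cc}
\mathrm{id}&2341,\,2413&3241,\,3142&\mathsf i&4123,\,3142&4213,\,2413\\
\mathsf r&1432,\,3142&1423,\,2413&\mathsf{ri}&3214,\,2413&3124,\,3142\\
\mathsf c&3214,\,3142&2314,\,2413&\mathsf{ci}&1432,\,2413&1342,\,3142\\
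\mathsf{rc}&4123,\,2413&4132,\,3142&\mathsf{rci}&2341,\,3142&2431,\,2413
\end{array}
$$
Evaluating the twelve generators, we find agreement on both pairs only in these rows: $\asc$ in id, $\mathsf r$, $\mathsf c$, $\mathsf{rc}$; $\comp$ in id, $\mathsf{rc}$, $\mathsf i$, $\mathsf{rci}$; $\ldr$ and $\slmax$ in id; $\lmax$ in $\mathsf r$, $\mathsf{ri}$; $\operatorname{head}$ in id, $\mathsf c$; $\operatorname{peak}$ in id, $\mathsf r$, $\mathsf{ci}$, $\mathsf{rci}$; and $\operatorname{rank}$ in all rows but $\mathsf r$ and $\mathsf{ci}$. The first five of these generators give the statistics in the theorem. The last three give six further statistics, which are excluded by direct counts for $n=5$:
$$
\begin{array}{l|cc}
&\A_5&\T_5\\ \hline
\operatorname{head}=2&17&16\\
\operatorname{peak}=2&10&11\\
\operatorname{peak}\circ\,\mathsf{ci}=2\text{ and }\asc=3&0&1\\
\operatorname{rank}=2&29&27\\
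\operatorname{rank}\circ\,\mathsf c=2&29&26\\
\operatorname{rank}\circ\,\mathsf{rc}=2&29&28
\end{array}
$$
The single permutation in the third row is $24135$.
\end{proof}

\end{document}
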